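# A short proof of the conormal index formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Rouse and Lescure computed the conormal index of a manifold with corners of codimension at most three in terms of suspended indices of its faces. We give a short proof that treats these codimensions together and includes the isomorphism between K-theory and conormal homology. Its only index-theoretic input is Bott periodicity. We also show that the correction term in the odd formula always exists. Its original construction uses a surjectivity statement that can fail.

## 1. Known results and what is new

Let $X$ be a manifold with corners and $A$ its algebra of $b$-compact operators. Melrose and Nistor [MeN] filtered $A$ by the codimension of the faces and computed the first differential in K-theory. Bunke [Bu] introduced the conormal complex to study obstructions for Dirac operators. In codimension at most three, Carrillo Rouse and Lescure [CL18] constructed an isomorphism $T$ between $K_*(A)$ and periodic conormal homology. For higher codimensions see [CLV, SV].

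Our subject is [CL25, Theorem 1.3], which computes the composite of $T$ with the analytic index. The only proof I know is the one given there. Thiry [Th] extends the obstruction theory to families in codimensions one and two, again by diagram chases.

The proof in [CL25] imports three results from [CL18]: the first differential, an isomorphism of $K_0(A)$ with the K-theory of the boundary algebra, and the construction of $T$ in each codimension. It then treats six statements separately. The proof below differs in three ways.

1. **One identity replaces the six cases.** We pull the whole filtration of $A$ back to the tangent groupoid. Every formula is then an instance of identity (7), which holds in any codimension.
2. **Nothing is imported from [CL18] or [CL25].** The first differential is computed in one chart, and $T$ comes from one exact sequence. The comparison with the boundary algebra is not needed.
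3. **A gap is closed.** We construct the correction term in the odd formula for every $X$ and every splitting. Section 5 shows why this needs an argument.

Several ideas are taken from earlier work. The commutation of restriction and evaluation behind (7) is the last step of each chase in [CL25]. The reduction of the differential to a half-line follows [MeN, CL18]. Lemma 1 is a special case of a result of Monthubert and Nistor [MoN], and we include its proof. Applied to a half-open interval it gives the differential, and applied to a tube it gives the correction term.

## 2. Definitions

### Faces

Let $X$ be a connected $n$-manifold with embedded corners, compact or not, with boundary defining functions $\rho_1,\dots,\rho_N$. Their zero sets may be empty or disconnected. A *face* of codimension $p$ is a connected component of the set where exactly $p$ of the $\rho_i$ vanish. Let $F_p$ be the set of these faces, and let $d\ge1$ be the largest codimension.

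Suppose that $\rho_{j_1},\dots,\rho_{j_p}$ vanish on $Y\in F_p$, with $j_1<\dots<j_p$. Let $Y_k\in F_{p-1}$ be the face whose closure contains $Y$ and on which $\rho_{j_k}>0$. The *conormal complex* is
$$C_p=\bigoplus_{Y\in F_p}\mathbb Z\,Y,\qquad \delta Y=\sum_{k=1}^p(-1)^{k-1}Y_k .$$
Here $Y$ is co-oriented by $d\rho_{j_1}\wedge\dots\wedge d\rho_{j_p}$. Write $Z_p$ for the cycles and $H_p$ for the homology. The interior is the only face of codimension zero, so $H_0=0$.

### Groupoids

Monthubert's $b$-groupoid [Mo] and its tangent groupoid are
$$\Gamma(X)=\{(x,y,\lambda)\in X\times X\times\mathbb R^N:\ x,y\text{ lie in the same face},\ \rho_i(x)=\exp(\lambda_i)\rho_i(y)\ \forall i\},$$
$$\Gamma(X)^{\tan}={}^bTX\times\{0\}\ \sqcup\ \Gamma(X)\times(0,1].$$
Let $A=A(X)$ and $D=D(X)$ be their $C^*$-algebras. Let $e:D\to A$ be evaluation at $t=1$, which is surjective. Evaluation at $t=0$ has contractible kernel, and we use it to identify $K_*(D)$ with $K^*({}^bT^*X)$. The *analytic index* is then
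$$\operatorname{Ind}=e_*:K_*(D)\to K_*(A).$$
Degrees in K-theory are read modulo $2$, and $K^*(G)$ means $K_*(C^*(G))$ for a groupoid $G$.

Besides the basic properties of K-theory, we use two standard facts.

**(G)** Our groupoids are amenable. An open union of orbits gives an ideal, whose quotient is the algebra of the complement. An open subgroupoid gives a homomorphism by extension by zero. Products give tensor products, and a pair groupoid $M\times M$ gives $\mathcal K(L^2M)$. See [Co, Mo].

**(B)** For the manifold $\mathbb R^m$, the map $e_*:K^*(T^*\mathbb R^m)\to K_*(\mathcal K(L^2\mathbb R^m))$ is bijective. This is Bott periodicity in the form "the Bott element has index one" [AS], [Co, II.5].

By (G), an open set $V\subset X$ gives maps $A(V)\to A$ and $D(V)\to D$. They commute with $e$ and with restriction to faces.

For $Y\in F_p$, the closure $\overline Y$ is a manifold with corners with interior $Y$. Over $\overline Y$ the coordinates $\lambda_{j_1},\dots,\lambda_{j_p}$ are unconstrained. Hence
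$$\Gamma(X)|_{\overline Y}=\Gamma(\overline Y)\times\mathbb R^p,\qquad \Gamma(X)^{\tan}|_{\overline Y\times[0,1]}=\Gamma(\overline Y)^{\tan}\times\mathbb R^p. \tag{1}$$
Here $\mathbb R^p$ is the additive group. In the second formula its coordinates are $\lambda_{j_k}/t$ for $t>0$.

### The filtration

Let $A_p\subset A$ be the ideal given by the faces of codimension at most $p$. Thus $A_{-1}=0$, and $A_p=A$ for $p\ge d$. By (1),
$$A_p/A_{p-1}=\bigoplus_{Y\in F_p}\mathcal K(L^2Y)\otimes C^*(\mathbb R^p).$$
Fix a generator of $K_1(C^*(\mathbb R))$ and let $\beta_p$ be its $p$-th external power. Identify $Y$ with the class of a rank-one projection on $L^2Y$ times $\beta_p$. Then
$$K_p(A_p/A_{p-1})=C_p,\qquad K_{p+1}(A_p/A_{p-1})=0. \tag{2}$$
The quotient map and the inclusion induce
$$c_p:K_p(A_p)\to C_p,\qquad i_p:K_p(A_p)\to K_p(A).$$

### Indices of the faces

Let $M$ be a connected manifold with corners. Deleting from $\Gamma(M)^{\tan}$ the part over $\partial M\times\{1\}$ gives the *Fredholm groupoid* $\Gamma(M)^{\rm Fred}$. Deleting also the part over $M^\circ\times(0,1]$, whose algebra is a contractible ideal, gives $T_{nc}M$. The *suspended Fredholm index* is evaluation at $t=1$:
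$$\operatorname{Ind}^M_{{\rm Fred},p}:\ K^p(T_{nc}M\times\mathbb R^p)=K^p(\Gamma(M)^{\rm Fred}\times\mathbb R^p)\longrightarrow K_p(\mathcal K\otimes C^*(\mathbb R^p))=\mathbb Z,$$
where the last identification uses $\beta_p$. If $\partial M=\emptyset$, then $T_{nc}M=TM$, and this map is the *suspended Atiyah–Singer index* $\operatorname{Ind}^M_{{\rm AS},p}$.

Put $D_p=e^{-1}(A_p)$. It is the algebra of $\Gamma(X)^{\tan}$ with the faces of codimension greater than $p$ deleted at $t=1$. A **$p$-lift** of $\sigma\in K_p(D)$ is a preimage $\tau\in K_p(D_p)$ of $\sigma$.

For $Y\in F_p$, the set deleted over $\overline Y$ is exactly $\partial\overline Y\times\{1\}$. So by (1), $\tau$ restricts to a class $\tau_Y\in K^p(\Gamma(\overline Y)^{\rm Fred}\times\mathbb R^p)$, its *noncommutative symbol* on $\overline Y$. Define
$$I_p(\tau)=\sum_{Y\in F_p}\operatorname{Ind}^{\overline Y}_{{\rm Fred},p}(\tau_Y)\,Y.$$
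Identity (7) will show that this sum is finite.

If $p\ge d$, then $D_p=D$ and $\overline Y=Y$ for all $Y\in F_p$. The only $p$-lift is then $\sigma$ itself, and
$$I_p(\sigma)=\sum_{Y\in F_p}\operatorname{Ind}^{Y}_{{\rm AS},p}(\sigma_Y)\,Y, \tag{3}$$
where $\sigma_Y$ is the ordinary restriction of the symbol class.

## 3. The theorem

**Theorem.** *Let $1\le d\le3$, so that $A=A_3$.*

**(a) The isomorphism $T$.** *For $p=1,2,3$, the image of $c_p$ is $Z_p$. Fix any homomorphism $s:Z_3\to K_1(A)$ with $c_3s=\mathrm{id}$; one exists because $Z_3$ is free. There are unique isomorphisms*
$$T:K_0(A)\to H_2,\qquad T:K_1(A)\to Z_3\oplus H_1$$
*such that, for $x\in K_0(A_2)$, $y\in K_1(A_1)$ and $z\in Z_3$,*
$$T(i_2x)=[c_2x],\qquad T\big(s(z)+i_1y\big)=(z,[c_1y]). \tag{4}$$
*The conormal index is $\operatorname{Ind}_{cn}=T\circ\operatorname{Ind}$.*

**(b) The even index.** *Every $\sigma\in K^0({}^bT^*X)$ has a $2$-lift. For every such lift $\tau$, the chain $I_2(\tau)$ is a cycle and*
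$$\operatorname{Ind}_{cn}(\sigma)=[I_2(\tau)].$$

**(c) The odd index.** *Let $\sigma\in K^1({}^bT^*X)$. Then $I_3(\sigma)$ is a cycle, and there is a class $\sigma'\in K^1({}^bT^*X)$ with $\operatorname{Ind}\sigma'=s(I_3(\sigma))$. For every such $\sigma'$, the class $\sigma-\sigma'$ has a $1$-lift. For every such lift $\tau$, the chain $I_1(\tau)$ is a cycle and*
$$\operatorname{Ind}_{cn}(\sigma)=\big(I_3(\sigma),\,[I_1(\tau)]\big).$$

We call $\sigma'$ a *correction*. If $d\le2$, then $Z_3=0$ and we take $\sigma'=0$.

The five assertions of [CL25, Theorem 1.3] are the following instances.

| Case | Part | Lift $\tau$, in the notation of [CL25] | Coefficients |
|---|---|---|---|
| $d=1$, odd | (c), with $H_1=Z_1$ | $\sigma$ | Atiyah–Singer, by (3) |
| $d=2$, even | (b), with $H_2=Z_2$ | $\sigma$ | Atiyah–Singer, by (3) |
| $d=2$, odd | (c) | $\sigma_0^{nc}$ | Fredholm |
| $d=3$, even | (b) | $\sigma_0^{nc}$ | Fredholm |
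| $d=3$, odd | (c) | $\sigma_1^{nc}$ | Atiyah–Singer on $F_3$, Fredholm on $F_1$ |

Some sums in [CL25] run only over the set $F_p^{cn}$ of faces that occur in some cycle. They equal ours, because a cycle has coefficient zero on every other face.

## 4. Proof

**Lemma 1.** *Let $V$ be a manifold with boundary whose interior and boundary components are diffeomorphic to Euclidean spaces. Then the analytic index of $V$ is bijective.*

*Proof.* Let $E$ be a face, of codimension $p\in\{0,1\}$. By (1), the restriction of $e$ over $E$ is the evaluation map of the manifold $E$, tensored with the identity of $C^*(\mathbb R^p)\cong C_0(\mathbb R^p)$. By (B), it is bijective in K-theory. So $e_*$ is bijective on the ideals given by the interior and on the quotients given by the boundary. The five lemma finishes the proof. ∎

**Lemma 2.** *Let $\partial:C_p\to K_{p-1}(A_{p-1})$ be the connecting map of the ideal $A_{p-1}\subset A_p$. Then $c_{p-1}\partial=\varepsilon_p\delta$, with a sign $\varepsilon_p$ that depends only on $p$.*

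*Proof.* Near a point of $Y\in F_p$, take $\rho_{j_1},\dots,\rho_{j_p}$ as the first coordinates of a chart $V=J^p\times B$ on which no other $\rho_i$ vanishes. Here $J=[0,a)$ and $B$ is an open ball.

The map $A(V)\to A$ preserves the filtration. On each face it takes rank-one projections to rank-one projections and is the identity on the group factor. So under (2) it sends each face of $V$ to the face of $X$ containing it. By naturality of $\partial$, we may compute $c_{p-1}\partial Y$ in
$$A(V)=A(J)^{\otimes p}\otimes\mathcal K(L^2B).$$

The coefficient of $Y_k$ is found by restricting to the closed subset $(Y\cup Y_k)\cap V$ of $V$. Move the $k$-th tensor factor to the front. This multiplies $\beta_p$ by $(-1)^{k-1}$, since odd classes anticommute. The restricted extension becomes
$$0\to\mathcal K\otimes Q\to A(J)\otimes Q\to C^*(\mathbb R)\otimes Q\to0,\qquad Q=C^*(\mathbb R^{p-1})\otimes\mathcal K(L^2B).$$

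Lemma 1 gives $K_*(A(J))=K^*(J\times\mathbb R)$, which is zero because $C_0(J)$ is contractible. The middle algebra is a stabilized suspension of $A(J)$, so its K-theory also vanishes. The connecting map is therefore an isomorphism, and it sends $\beta_p$ to $\varepsilon_p\beta_{p-1}$ with $\varepsilon_p=\pm1$.

The extension does not depend on $k$. The sign is independent of $B$ by stability, and of $a$ by naturality under shrinking $J$. Thus the coefficient of $Y_k$ is $\varepsilon_p(-1)^{k-1}$. ∎

### Proof of (a)

By (2), the six-term sequence of $A_{p-1}\subset A_p$ reads
$$0\to K_p(A_{p-1})\to K_p(A_p)\xrightarrow{c_p}C_p\xrightarrow{\partial}K_{p-1}(A_{p-1})\to K_{p-1}(A_p)\to0. \tag{5}$$
Suppose that $c_{p-1}$ is an isomorphism onto $Z_{p-1}$. Then Lemma 2 identifies $\partial$ with $\pm\delta:C_p\to Z_{p-1}$, and (5) gives
$$K_{p-1}(A_p)\cong H_{p-1},\qquad 0\to K_p(A_{p-1})\to K_p(A_p)\xrightarrow{c_p}Z_p\to0. \tag{6}$$
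The first isomorphism sends the image of $x\in K_{p-1}(A_{p-1})$ to $[c_{p-1}x]$.

The supposition holds for $p=1$, since $A_0=\mathcal K$. Then $\ker c_1=K_1(A_0)=0$, so it holds for $p=2$. Then $\ker c_2=K_0(A_1)\cong H_0=0$, so it holds for $p=3$. Finally $\ker c_3=K_1(A_2)\cong H_1$. We have obtained
$$K_0(A)\cong H_2,\qquad 0\to H_1\to K_1(A)\xrightarrow{c_3}Z_3\to0,$$
where $i_px$ corresponds to $[c_px]$ for $p=1,2$. In particular, $i_2$ is onto and $\ker c_3=\operatorname{im}i_1$. Splitting the sequence by $s$ proves (a). ∎

### Proof of the formulas in (b) and (c)

Let $p$ be arbitrary and $\sigma\in K_p(D)$. The map $e$ induces an isomorphism $D/D_p\cong A/A_p$. By exactness,

> $\sigma$ has a $p$-lift if and only if $\operatorname{Ind}\sigma\in\operatorname{im}i_p$,

since both conditions say that $\sigma$ maps to zero in $K_p(A/A_p)$.

For any $p$-lift $\tau$, the class $e_*\tau\in K_p(A_p)$ satisfies $i_p(e_*\tau)=\operatorname{Ind}\sigma$ and
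$$c_p(e_*\tau)=I_p(\tau). \tag{7}$$
Indeed, the coefficient of $Y$ on the left is obtained by evaluating at $t=1$ and then restricting to $Y$. On the right it is obtained by restricting to $\overline Y$ and then evaluating at $t=1$. These are the same $*$-homomorphism
$$D_p\to\mathcal K(L^2Y)\otimes C^*(\mathbb R^p),$$
namely restriction to $Y\times\{1\}$. By (7) and (a), the chains $I_p(\tau)$ are cycles for $p=1,2,3$.

Let $\sigma$ be even. It has a $2$-lift because $i_2$ is onto. For any such lift $\tau$, (4) and (7) give
$$T(\operatorname{Ind}\sigma)=T(i_2e_*\tau)=[I_2(\tau)].$$

Let $\sigma$ be odd and put $z=I_3(\sigma)$. By (7), $z=c_3(\operatorname{Ind}\sigma)$. If $\sigma'$ is a correction, then $\operatorname{Ind}(\sigma-\sigma')$ lies in $\ker c_3=\operatorname{im}i_1$, so $\sigma-\sigma'$ has a $1$-lift. For any such lift $\tau$, (4) and (7) give
$$T(\operatorname{Ind}\sigma)=T\big(s(z)+i_1e_*\tau\big)=\big(z,[I_1(\tau)]\big).\qquad ∎$$

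### Existence of a correction

Since $s(z)-\operatorname{Ind}\sigma\in\ker c_3$, it suffices to show that
$$\ker c_3\subset\operatorname{im}(\operatorname{Ind}). \tag{8}$$
The group $Z_1$ is generated by the differences $Y-Y'$ of distinct faces in $F_1$. Hence $\ker c_3=\operatorname{im}i_1$ is generated by the classes $i_1c_1^{-1}(Y-Y')$.

Join $Y$ to $Y'$ by an embedded arc through the interior of $X$, transverse to the boundary at its two ends. It has an open tubular neighbourhood $V\cong[0,1]\times\mathbb R^{n-1}$ with boundary components $Y\cap V$ and $Y'\cap V$ [Hi, §4.6]. By (a) for $V$, some $y\in K_1(A(V))$ satisfies $c_1y=(Y\cap V)-(Y'\cap V)$. By Lemma 1, $y$ is the index of a symbol class on $V$. The extension of that class by zero to $X$ has index $i_1c_1^{-1}(Y-Y')$. This proves (8) and completes the proof of the theorem. ∎

## 5. Comparison with the original statement

Nothing in this section is used in the proof.

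**The map $T$ is the same.** In [CL25, §2.2], $T$ is defined on the top homology group by restriction to the faces of codimension $d$. On a lower group $H_p$ it is induced by restricting classes of $A_p$ to the faces of codimension $p$. In the odd case with $d=3$ it depends on a chosen splitting. These are the rules (4).

In even degree, [CL25] first divides by $A_0$. This does not affect (4), because $c_2$ factors through $K_0(A_2/A_0)$ and the division commutes with the inclusion $A_2\subset A$. Since (4) determines $T$, the two definitions agree.

**The correction.** In [CL25, §3.3.2], the class to be lifted is written $\sigma-s_1(r_1(\sigma))$, where $r_1$ is our $I_3$ and $s_1$ is the splitting. For this subtraction to make sense, $s_1(r_1(\sigma))$ must be represented by a symbol class. It is asserted there that $r_1:K_1(D)\to Z_3$ is onto, which would provide a section $\tilde s:Z_3\to K_1(D)$.

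Whenever such a section exists, part (c) with $s=\operatorname{Ind}\circ\,\tilde s$ and $\sigma'=\tilde s(r_1(\sigma))$ is exactly the formula of [CL25]. But it need not exist.

*Example.* Let $X$ be the connected sum of two cubes $[0,1]^3$, taken at interior points. Its conormal complex is the augmented chain complex of two disjoint octahedral $2$-spheres, shifted up by one degree. Thus $Z_3\cong\mathbb Z^2$ and $H_1\cong\mathbb Z$, so $K_1(A)\cong\mathbb Z^3$ by (a).

The interior of $X$ is diffeomorphic to $\mathbb R^3\setminus\{0\}$, and its inclusion in $X$ is a homotopy equivalence. Hence ${}^bT^*X$ is trivial and
$$K^1({}^bT^*X)\cong K^0(X)\cong K^0(S^2)\cong\mathbb Z^2.$$
So $\operatorname{Ind}$ is not onto. Its image contains $\ker c_3$ by (8), and therefore $r_1=c_3\circ\operatorname{Ind}$ is not onto $Z_3$.

Part (c) shows that the formula nevertheless holds for every $X$ and every splitting $s$. The correction can even be chosen linearly. The subgroup $L=\operatorname{im}r_1\subset Z_3$ is free, and choosing corrections on a basis gives a homomorphism $\tilde s:L\to K_1(D)$ with $\operatorname{Ind}\circ\,\tilde s=s|_L$. The class to be lifted then has the original form $\sigma-\tilde s(r_1(\sigma))$.
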